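\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\def\A{{\mathcal A}}
\def\Z{{\mathbb Z}}
\def\K{{\mathbb K}}
\def\F{{\mathbb F}}
\def\U{{\bf U}}
\def\B{{\bf B}}
\def\Ca{{\mathcal C}}
\def\Sc{{\mathcal S}}
\def\Ra{{\mathcal R}}
\def\m{{\bf m}}
\def\n{{\bf n}}
\def\x{{\mathsf x}}
\def\y{{\mathsf y}}
\def\p{{\mathsf p}}
\def\oo{{\circ}}
\def\bb{{\bullet}}
\def\la{\lambda}
\def\La{\Lambda}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spin Centralizers over Arbitrary Rings]
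{Centralizer Algebras for Spin Representations over Arbitrary Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quantum group of $so_N$, extended by $\Z/2$ for $N$ even, and a divided power form of the nonstandard deformation of $so_l$ are mutual commutants on the $l$-th tensor power of the spinor module. This holds over every commutative ring and for every invertible parameter, including all roots of unity and characteristic 2. We find the kernel of the second action and a monomial basis of its image, and we show that all relations come from three tensor factors. We also determine exactly when the undivided generators suffice.
\end{abstract}
\maketitle

The duality between $U_qgl_N$ and the Hecke algebra holds over any ground ring and for any invertible $q$, see \cite{DPS}. For the spinor module $S$ of $U_qso_N$, the place of the Hecke algebra is taken by the nonstandard deformation $U'_qso_l$ of Gavrilik and Klimyk \cite{GK}. Wenzl \cite[Theorem 4.8]{W1} proved the corresponding duality on $S^{\otimes l}$ over the complex numbers, for $q$ not a root of unity. In the remark following that theorem he suggested that there should be a version over $\Z[q,q^{-1}]$. We prove such a version here, and we show that it survives every specialization.

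The semisimple case is by now well understood. In \cite{W2}, Wenzl obtained an action of the whole nonstandard algebra also for $N$ odd, proved first and second fundamental theorems, and treated the semisimple fusion quotients at roots of unity. Aboumrad \cite{Ab} derived the duality for $N$ even from skew Howe duality in type $A$, and McNamara and Savage \cite{MS} gave a diagrammatic approach. For $N$ odd, Bodish, Elias and Rose found a distinguished basis of the centralizer of $S^{\otimes 2}$ in \cite{BER1}, and a presentation of the whole tensor category over ${\mathbb C}(q)$ in \cite{BER2}. Outside the semisimple setting, the closest results known to us are the Howe dualities of Adamovich and Rybnikov \cite{AR} for classical groups in positive characteristic, where $q=1$, and the quantum duality for the pair $(sp_{2n},sl_2)$ in \cite{BT}.

Let $k=\lfloor N/2\rfloor$, and let $\U$ be Lusztig's integral form of $U_qso_N$, extended by $\Z/2$ for $N$ even. Its partner will be an integral form $\B$ of $U'_{-q}so_l$. It is generated by divided powers $B_i^{(n)}$ and, for $N$ even, by idempotents $1_\zeta$ which record parities. Our main result, Theorem \ref{main}, says that {\it over any commutative ring, $\U$ and $\B$ act on $S^{\otimes l}$ as mutual commutants, and}
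$$\End_\U(S^{\otimes l})\ \cong\ \B/J_k .$$
Here the ideal $J_k$ is generated by the $B_i^{(n)}$ with $n>k$ and, for $N$ even, by the $B_i^{(k)}1_\zeta$ with $\zeta_i\not\equiv k$. The theorem also gives a basis of monomials in the generators. We deduce that the relations on three tensor factors imply all others (Theorem \ref{local}), and we write them down when $[1],\dots,[\lceil N/2\rceil]$ are invertible (Theorem \ref{finite}). Divided powers cannot be avoided in general. By Theorem \ref{undivided}, the undivided generators suffice {\it if and only if} $[n]$ is invertible for all $n\leq k$ and, for $N$ even, also for all odd $n<N$.

The proof in \cite{W1} rests on Jones' basic construction, and hence on semisimplicity. We work instead with the basis of $S^{\otimes l}$ given by $k\times l$ matrices of zeros and ones. The first section introduces this model, and the second one shows that the divided powers act integrally. In the third section we attach to each system of arcs a monomial and a matrix entry, and we prove that they pair triangularly. This yields generators, kernel and basis at once. The fourth section proves the duality, and the last one deals with generators and relations.

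\section{Quantum groups and spinors}

Throughout, $N\geq 3$, $k=\lfloor N/2\rfloor$ and $l\geq 2$. We speak of the even and the odd case according to the parity of $N$, and we put
$$\A=\Z[q^{\pm1}],\quad s=0\quad\text{(even case)},\qquad
\A=\Z[q^{\pm1/2}],\quad s=\frac1{q^{1/2}+q^{-1/2}}\quad\text{(odd case)}.$$
Let $\K$ be the fraction field of $\A$. The letter $R$ denotes any commutative $\A$-algebra, $\F$ denotes one which is a field, and subscripts denote base change. We set $v=-q$ and $[n]=(v^n-v^{-n})/(v-v^{-1})$. This is the usual $q$-number up to a sign.

\subsection{Integral forms}\label{forms}
Let $\U^0$ be Lusztig's modified $\A$-form of $U_qso_N$ for the full weight lattice \cite[Ch.~23]{Lu}. It acts on weight modules through the weight projections and the divided powers $e_r^{(n)},f_r^{(n)}$, $1\leq r\leq k$. Our coproduct is
$$\Delta(e_r)=e_r\otimes1+q^{\alpha_r}\otimes e_r,\qquad \Delta(f_r)=f_r\otimes q^{-\alpha_r}+1\otimes f_r,$$
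where $q^\alpha$ acts on the weight $\mu$ by $q^{(\alpha,\mu)}$, for the standard inner product on ${\mathbb R}^k$. We also need $U_vsl_l$, with generators $E_i,F_i,K_i$, parameter $v$ and the same form of coproduct.

For either quantum group, $V_\la$ is the simple module over $\K$ with highest weight $\la$. The Weyl module $W_\la\subset V_\la$ is the free $\A$-lattice generated by a highest weight vector. We use the following two facts.

\smallskip
\noindent(Q1) A tensor product $W_{\la_1}\otimes\dots\otimes W_{\la_r}$ has a filtration whose quotients are Weyl modules and whose first term is $W_{\la_1+\dots+\la_r}$. See \cite[27.1, 27.3]{Lu}.

\smallskip
\noindent(Q2) Let $\pi$ be a finite set of dominant weights which is closed under going down in the dominance order. The image $\Sc(\pi)$ of the integral form in $\End(\bigoplus_{\la\in\pi}V_\la)$ is a free $\A$-module. The algebra $\Sc(\pi)_\F$ is quasi-hereditary, with Weyl modules as standard modules and duals of Weyl modules as costandard modules. In particular, its regular module has a Weyl filtration, and ${\rm Ext}^1$ from a Weyl module to a dual Weyl module vanishes. See \cite[Ch.~29]{Lu} and \cite{Do}.

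\smallskip
The following lemma will take us from fields to rings.

\begin{lemma}\label{basechange}
Let $X\to Y\to Z$ be a complex of finitely generated free $\A$-modules. If $0\to X_\F\to Y_\F\to Z_\F$ is exact for all $\F$, then $0\to X_R\to Y_R\to Z_R$ is exact for all $R$.
\end{lemma}

\begin{proof}
A map of finitely generated projective modules which is injective over all residue fields is split injective. Apply this to $X\to Y$, and then to $Y/X\to Z$.
\end{proof}

\subsection{Spinors and matrices}
The module $S$ is free over $\A$ on the columns $x\in\{0,1\}^k$, where $x$ has weight $(\frac12-x_r)_r$. For $r<k$, $e_r$ changes $(x_r,x_{r+1})=(1,0)$ to $(0,1)$. In the odd case $e_k$ changes $x_k=1$ to $0$. These operators kill all other columns. In the even case, let $t$ replace $x_k$ by $1-x_k$, and let $e_k=te_{k-1}t$. Each $f_r$ acts on $S$ as the transpose of $e_r$. We put $\U=\U^0$ in the odd case and $\U=\U^0\rtimes\langle t\rangle$ in the even case, where $t$ acts diagonally on tensor powers. Over $\U^0$, the module $S$ is self-dual, and it is a minuscule Weyl module or a sum $S_+\oplus S_-$ of two such modules.

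Thus $T=S^{\otimes l}$ has a basis of $k\times l$ matrices with entries 0 and 1. We can also read these by rows. Let $\La$ be free on the rows $x\in\{0,1\}^l$, and let $T_j=\La^{\otimes j}$, so that $T=T_k$ and $T_0=\A$. A row is {\it $i$-active} if $x_i\neq x_{i+1}$. Let $\sigma_i\in\End(\La)$ swap $x_i$ and $x_{i+1}$ in an $i$-active row and kill the other rows. Let $\kappa_i$ multiply $x$ by $v^{x_i-x_{i+1}}$. For $1\leq i<l$ we define operators on the spaces $(T_j)_\K$ by
\begin{equation}\label{Cdef}
C_i=s\ \text{ on } T_0,\qquad C_i=\sigma_i\otimes1+\kappa_i\otimes C_i\ \text{ on } T_{j+1}=\La\otimes T_j.
\end{equation}
On $T_k$ these are Wenzl's operators. The next lemma is due to him \cite{W1}, \cite{W2}; the sign in $v=-q$ is the one of \cite{W2}. We check it in our conventions. Write $\Ra(a,b)=a^2b-[2]aba+ba^2$.

\begin{lemma}\label{commute}
(a) The operators $C_i$ on $T_k$ commute with $\U$.

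(b) We have $C_iC_j=C_jC_i$ for $|i-j|>1$, and $\Ra(C_i,C_j)=C_j$ for $|i-j|=1$.
\end{lemma}

\begin{proof}
For (a) we may assume $l=2$. A matrix is then a word of length $k$ in the rows $\oo=00$, $\bb=11$, $\x=10$ and $\y=01$. For $r<k$, $e_r$ acts on the letters $r$ and $r+1$ by
\begin{equation}\label{er}
\bb\oo\mapsto \y\x+q^{-1}\x\y,\quad \x\y\mapsto\oo\bb,\quad \y\x\mapsto q\,\oo\bb,\quad
{\mathsf u}\oo\mapsto\oo{\mathsf u},\quad \bb{\mathsf u}\mapsto{\mathsf u}\bb\qquad({\mathsf u}=\x,\y),
\end{equation}
and it kills the other pairs. This map commutes with $\kappa\otimes\kappa$ and, as $v=-q$, with $\sigma\otimes1+\kappa\otimes\sigma$. In the odd case $e_k$ acts on the last letter by
\begin{equation}\label{ek}
\bb\mapsto\y+q^{-1/2}\x,\qquad \x\mapsto\oo,\qquad\y\mapsto q^{1/2}\oo,\qquad\oo\mapsto0,
\end{equation}
which commutes with $\sigma+s\kappa$. In the even case $t$ commutes with $\sigma$. So $C$ commutes with $t$ and all $e_r$. Now $C$ is a symmetric matrix which preserves weights, and on each weight space $f_r$ is a unit times the transpose of $e_r$. This proves (a).

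The first claim in (b) is clear. For $|i-j|=1$ the following identities and their transposes hold on $\La$:
\begin{gather*}
\sigma_i\kappa_i+\kappa_i\sigma_i=[2]\sigma_i,\qquad \sigma_i\kappa_j=\kappa_i\kappa_j\sigma_i,\qquad\sigma_i\sigma_j\kappa_i=\sigma_i\sigma_j,\\
\Ra(\sigma_i,\sigma_j)=\sigma_j,\qquad\Ra(\kappa_i,\sigma_j)=0,\qquad\Ra(\sigma_i,\kappa_j)=(1-\kappa_i^2)\kappa_j.
\end{gather*}
Expand $\Ra(C_i,C_j)$ by \eqref{Cdef}. The terms with second factor $C_i$, $C_i^2$, $C_iC_j$ or $C_jC_i$ cancel. What remains is $\sigma_j\otimes1+(1-\kappa_i^2)\kappa_j\otimes C_j+\kappa_i^2\kappa_j\otimes\Ra(C_i,C_j)$. As $\Ra(s,s)=s$, the claim follows by induction on the number of rows.
\end{proof}

\section{Divided powers}

\subsection{The algebra $\B$}
The $\K$-algebra $U'_vso_l$ has generators $B_1,\dots,B_{l-1}$, subject to the relations in Lemma \ref{commute}(b). In the odd case we put $\B_\K=U'_vso_l$. In the even case, $\B_\K$ is obtained by adjoining orthogonal idempotents $1_\zeta$, $\zeta\in(\Z/2)^{l-1}$, with sum 1. They satisfy $B_i1_\zeta=1_{\zeta'}B_i$, where $\zeta'$ differs from $\zeta$ exactly in the coordinates $i\pm1$. To have uniform statements, we let $\zeta$ take a single value in the odd case, with $1_\zeta=1$.

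For a matrix $P$, let $\zeta_i(P)$ be the parity of the number of its $i$-active rows. Then $\B_\K$ acts on each $(T_j)_\K$, with $B_i$ acting as $C_i$ and $1_\zeta$ projecting onto the span of the $P$ with $\zeta(P)=\zeta$. In the even case $\U^0$ preserves the parity of each column sum and $t$ changes all of them. So the action on $T_k$ commutes with $\U$.

For $m\in\Z$, let $c_m=[m]$ in the even case, and $c_m=s(v^{m+1}+v^{-m})/(v+1)$ in the odd case. In the latter case $c_m=c_{-1-m}$ and
$$c_m-s=q^{1/2}v^{-m}(v^{m+1}-1)(v^m-1)/(1-v^2)\in\A.$$
We define $p_0=p'_0=1$ and
$$p_n(x)=\frac1{[n]!}\prod_{j=1}^n(x-c_{n+1-2j}),\qquad p'_n(x)=\frac{x\,p_{n-1}(x)}{[n]}.$$

\begin{definition}\label{Bdef}
(a) In the odd case $B_i^{(n)}=p_n(B_i)$. In the even case $B_i^{(n)}1_\zeta$ equals $p_n(B_i)1_\zeta$ if $\zeta_i\not\equiv n$, and $p'_n(B_i)1_\zeta$ if $\zeta_i\equiv n$. We put $B_i^{(n)}=0$ for $n<0$.

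(b) $\B$ is the $\A$-subalgebra of $\B_\K$ generated by all $B_i^{(n)}$ and $1_\zeta$.

(c) $J_k$ is the ideal of $\B$ generated by the $B_i^{(n)}$ with $n>k$ and, in the even case, by the $B_i^{(k)}1_\zeta$ with $\zeta_i\not\equiv k$.
\end{definition}

In the even case these are the $\imath$divided powers of \cite{BW}, \cite{BeW}. There the polynomials $p_n$ and $p_n'$ have the parity of $n$, so $B_i^{(n)}$ adds $n$ to $\zeta_{i\pm1}$. In the odd case they correspond to the elements ${\mathsf X}^{(n)}$ of \cite{BER1}, whose $q$ is our $q^{1/2}$. In both cases $B_i^{(1)}=B_i-s$.

\subsection{Integrality}
In the even case, the next lemma is an instance of the known coproduct formulas for $\imath$divided powers \cite{CW}. We give one proof for both cases, and we omit the index $i$.

\begin{lemma}\label{coproduct}
Let $x$ be a row, $P\in T_j$ a matrix and $n\geq1$. If $x$ is not active, then $B^{(n)}(x\otimes P)=x\otimes B^{(n)}P$. Otherwise $B^{(n)}$ acts on $x\otimes P$ as
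$$\kappa^n\otimes B^{(n)}+\sigma\otimes B^{(n-1)}+
\begin{cases}\kappa^n\delta\otimes B^{(n-1)}&\text{in the odd case,}\\
0&\text{in the even case, if }\zeta_i(P)\equiv n,\\
\kappa^{n-1}\otimes B^{(n-2)}&\text{in the even case, if }\zeta_i(P)\not\equiv n.\end{cases}$$
Here $\delta=s(1-\kappa^{-1})$, which acts on an active row by $q^{\pm1/2}$.
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{Cdef}. We have $c_m=c(v^m)$ for a function $c(u)=\alpha u+\beta u^{-1}$ with $\alpha+\beta=s$ and $\alpha\beta(v-v^{-1})^2=-1$. Hence $c_{m+1}+c_{m-1}=[2]c_m$ and $c_{m+1}c_{m-1}=c_m^2-1$. So $\sigma+c_m\kappa$ has the two distinct eigenvalues $c_{m\pm1}$ on the span of an active row and its swap. By induction, $C$ is diagonalizable on $(T_j)_\K$, with eigenvalues among the $c_m$.

The factorization $c(u)-c(w)=(u-w)(\alpha-\beta/uw)$ gives
$$[n]\,p_n(c_{m\pm1})=(c_{m\pm n}-s)\,p_{n-1}(c_m).$$
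Moreover $c_{m\pm n}=[n]c_{m\pm1}-[n-1]c_m$, and $[n]\kappa-[n-1]=\kappa^n$ on active rows. Restrict to matrices with an active first row, and write $C=\sigma+\kappa b$ with $b=1\otimes C$. Checking on each eigenspace of $b$, we obtain
\begin{equation}\label{key}
[n]\,p_n(C)=([n]\sigma+\kappa^nb-s)\,p_{n-1}(b).
\end{equation}
In the odd case the claim follows from $(b-c_{n-1})p_{n-1}(b)=[n]p_n(b)$ and $\kappa^nc_{n-1}-s=[n]\kappa^n\delta$. In the even case \eqref{key} reads $p_n(C)=\kappa^np_n'(b)+\sigma p_{n-1}(b)$, which is the claim for $\zeta_i(P)\equiv n$. The remaining claim is \eqref{Cdef} if $n=1$. For $n\geq2$ we use \eqref{key} for $n-1$, together with
$$(\sigma+\kappa b)([n-1]\sigma+\kappa^{n-1}b)=\kappa^n(b^2-[n-1]^2)+[n]\sigma b+[n][n-1]\kappa^{n-1}.$$
This gives $p'_n(C)=\kappa^np_n(b)+\sigma p'_{n-1}(b)+\kappa^{n-1}p_{n-2}(b)$, as required.
\end{proof}

\begin{corollary}\label{integral}
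(a) $\B$ preserves each lattice $T_j$, and $J_k$ annihilates $T_k$.

(b) If $\phi:(T_a)_\F\to(T_b)_\F$ is $\B$-linear, then so is $1_\La\otimes\phi$.
\end{corollary}

\begin{proof}
For $n\geq1$, $B_i^{(n)}$ is zero on $T_0$. By induction on $j$, it preserves $T_j$ and kills every matrix with fewer than $n$ $i$-active rows. This gives (a). By the lemma, each generator of $\B$ acts on $\La\otimes T_j$ through an element of $\End(\La)\otimes\B$ which does not depend on $j$. This gives (b).
\end{proof}

\section{Monomial bases}

The monomials below are modeled on the monomial bases of $U_v^+sl_l$ which come from quiver representations, see \cite{Re}, and $\preceq$ is a version of the degeneration order. We need to adapt the monomial to a chain of arcs, so that we can see when it lies in $J_k$. Except in Lemma \ref{count}, $k$ may be any positive integer in this section.

\subsection{Arc systems}
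An {\it arc} is a pair $(a,b)$ with $1\leq a<b\leq l$. Its {\it steps} are $a,a+1,\dots,b-1$, and arcs are ordered by inclusion of their sets of steps. An {\it arc system} $\m$ is a finite multiset of arcs. Let $|\m|$ be its total number of steps, and let $r_{ab}(\m)$ be the number of its members which contain $(a,b)$. The numbers $r_{ab}(\m)$ determine $\m$, by M\"obius inversion. So we obtain a partial order by setting $\n\preceq\m$ if $|\n|<|\m|$, or if $|\n|=|\m|$ and $r_{ab}(\n)\leq r_{ab}(\m)$ for all arcs $(a,b)$.

The first {\it layer} $L_1$ of $\m$ consists of one copy of each maximal member. The layer $L_2$ is the first layer of what remains, and so on. Each arc of $L_{r+1}$ is contained in an arc of $L_r$. Two arcs in the same layer satisfy $a<a'$ and $b<b'$, in a suitable order.

Assume $L_{k+1}=\emptyset$. Let $P^0$, respectively $Q^0$, be the $k\times l$ matrix whose $r$-th row has its ones at the left, respectively right, ends of the arcs in $L_r$. We call $i$ {\it tight} if it is a step of an arc in $L_k$.

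\begin{definition}
The pair $(\m,\zeta)$ is {\it admissible} if $L_{k+1}=\emptyset$ and, in the even case, $\zeta_i=\zeta_i(P^0)$ for all tight $i$.
\end{definition}

We attach {\it test matrices} $P,Q$ to an admissible pair. In the odd case $P=P^0$ and $Q=Q^0$. In the even case, cut the columns into blocks, cutting between $i$ and $i+1$ whenever $i$ is not tight. Each arc of $L_k$ lies within a block. Exchanging zeros and ones in the $k$-th row of one block changes $\zeta_i$ exactly at the adjacent cuts. So we can choose blocks such that this exchange turns $P^0$ into a matrix $P$ with $\zeta(P)=\zeta$. The same exchange turns $Q^0$ into $Q$. By a {\it token} we mean an entry 1, except in the exchanged parts of row $k$, where we mean an entry 0.

\begin{lemma}\label{count}
The dimension of $\End_\U(T_\F)$ is at most the number of admissible pairs.
\end{lemma}

\begin{proof}
We have $\End_{\U^0}(T_\F)\cong\Hom_{\U^0}(S_\F^{\otimes 2l},\F)$. A Weyl module with nonzero highest weight has no nonzero map to $\F$. So by (Q1) the dimension is at most the multiplicity of $V_0$ in $S_\K^{\otimes2l}$. By the tensor product rule for minuscule modules, this is the number of closed walks of length $2l$ which start at 0, have steps $(\pm\frac12,\dots,\pm\frac12)$ and stay in the dominant chamber. In the odd case the coordinates $2\la_1\geq\dots\geq2\la_k\geq0$ of such a walk form $k$ nested Dyck paths. In the even case the same holds with $|2\la_k|$ in place of $2\la_k$, and each excursion of the last path carries an arbitrary sign.

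Place the arc $(a,b)$ at the point $(a+b-1,\,b-a+1)$. Taking the arcs on or below a Dyck path of length $2l$ identifies these paths with the order ideals in the poset of arcs. The path touches 0 at time $2i$, $0<i<l$, if and only if $(i,i+1)$ is not in the ideal. Chains of ideals $I_1\supseteq\dots\supseteq I_k$ correspond bijectively to arc systems with $L_{k+1}=\emptyset$, where $L_r$ is the set of maximal elements of $I_r$. This settles the odd case.

In the even case, the number of excursions exceeds the number of non-tight $i$ by one. So there are twice as many walks as admissible pairs. Let $\p$ be the projection onto the matrices whose first column has even sum. It commutes with $\U^0$, and $t\p t=1-\p$. Hence $x\mapsto\p x$ maps $\End_\U(T_\F)$ bijectively onto $\p\,\End_{\U^0}(T_\F)$, with inverse $y\mapsto y+tyt$. The same holds for $1-\p$, so $\dim\End_{\U^0}(T_\F)=2\dim\End_\U(T_\F)$.
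\end{proof}

\subsection{Triangularity}
Let $\Gamma$ be a maximal chain of arcs. It has one member $(g_d,g_d+d)$ for each $1\leq d<l$, and $g_d-g_{d+1}\in\{0,1\}$. Put $\tau(a,b)=g_{b-a}-a$. Then $\Gamma=\tau^{-1}(0)$, and
\begin{equation}\label{tau}
\tau(a+1,b+1)=\tau(a,b)-1,\qquad \tau(a',b')\leq\tau(a,b)\ \text{ if } a\leq a',\ b\leq b'.
\end{equation}
Given $\m$, let $d_{u,i}$ be the number of its members which have the step $i$ and on which $\tau$ takes the value $u$. We define
\begin{equation}\label{monomial}
B_\m=\cdots\Sigma_1\Sigma_0\Sigma_{-1}\cdots,\qquad\text{where}\quad \Sigma_u=B_{l-1}^{(d_{u,l-1})}\cdots B_2^{(d_{u,2})}B_1^{(d_{u,1})}.
\end{equation}
We call $\Sigma_u$ the $u$-th {\it sweep}. The monomial depends on $\Gamma$, and its exponents add up to $|\m|$.

\begin{lemma}\label{triangular}
Let $(\n,\zeta)$ be admissible, with test matrices $P,Q$. For every $\m$ and every $\Gamma$, the coefficient of $Q$ in $B_\m P$ is zero unless $\n\preceq\m$. It is a power of $v$ if $\n=\m$.
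\end{lemma}

\begin{proof}
{\it Step 1.} Let $h_{ri}$ denote the sum of the first $i$ entries in row $r$ of a matrix. A swap in row $r$ and columns $i,i+1$ changes $h_{ri}$ by $\pm1$ and no other of these numbers. Also, $|h_{ri}(P)-h_{ri}(Q)|$ is the number of arcs with step $i$ in the $r$-th layer of $\n$. So at least $|\n|$ swaps are needed to get from $P$ to $Q$. A factor $B_i^{(n)}$ performs at most $n$ swaps. Hence the coefficient vanishes if $|\n|>|\m|$.

Let now $|\n|=|\m|$. In a contributing sequence of swaps, every $h_{ri}$ changes monotonically. So no swap in row $k$ crosses a cut, and every swap moves a token one place to the right. Tokens cannot pass each other, hence each of them travels along its own arc of $\n$. Each factor $B_i^{(n)}$ must move exactly $n$ tokens, in distinct rows, and only its leading term $C_i^n/[n]!$ can do this.

We compute this contribution from \eqref{Cdef}. Let $r'<r$ be two of the $n$ rows. As $r'<k$, row $r'$ changes from $10$ to $01$. So it contributes $v$ or $v^{-1}$ to the swap in row $r$, according as it is swapped later or earlier. The sum over all orders of the $n$ swaps is therefore $[n]!$ times a power of $v$. Thus our coefficient is a sum of powers of $v$, one for each {\it schedule}. By this we mean a way of moving the tokens along their arcs without collisions, such that exactly $d_{u,i}$ tokens make step $i$ in sweep $u$.

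{\it Step 2.} Assume that a schedule exists. Clearly $r_{a,a+1}(\n)=r_{a,a+1}(\m)$. For $b\geq a+2$ let
$$\theta=\tau(a,b-1)=\tau(a+1,b)+1.$$
Call a move {\it marked for $(a,b)$} if it is a step $a$ in a sweep $u<\theta$, or a step $b-1$ in a sweep $u\geq\theta$. By \eqref{tau}, an arc with step $a$ and $\tau<\theta$ contains $(a,b)$, and so does an arc with step $b-1$ and $\tau\geq\theta$. Hence there are exactly $r_{ab}(\m)$ marked moves. A token whose arc contains $(a,b)$ makes step $a$ before step $b-1$, so it makes at least one marked move. This shows $r_{ab}(\n)\leq r_{ab}(\m)$, and hence $\n\preceq\m$.

{\it Step 3.} Let $\n=\m$. Then equality holds in Step 2. So a token whose arc does not contain $(a,b)$ makes no move marked for $(a,b)$. Consider a token with arc $(a,b)$. If $b<l$, it makes no move marked for $(a,b+1)$, so its first step is in a sweep $u\geq\tau(a,b)$. This also holds if $b=l$, because all arcs with step $a$ have $\tau\geq\tau(a,l)$. If $a>1$, it makes no move marked for $(a-1,b)$, so its last step is in a sweep $u\leq\tau(a,b)$. This also holds if $a=1$, because all arcs with step $b-1$ have $\tau\leq\tau(1,b)$.

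So the only candidate for a schedule lets each token cover its whole arc $(a,b)$ in sweep $\tau(a,b)$. By \eqref{tau}, the tokens of one row then move in different sweeps, the rightmost one first. There are no collisions, and we have exactly one schedule.
\end{proof}

\subsection{Bases of $\B$ and $\B/J_k$}

\begin{proposition}\label{basis}
Choose a chain $\Gamma$ for each pair $(\m,\zeta)$, in any way.

(a) The elements $B_\m1_\zeta$ form an $\A$-basis of $\B$. An element of degree $\leq d$ in the $B_i$ is a combination of those with $|\m|\leq d$.

(b) Those with $(\m,\zeta)$ admissible form an $\A$-basis of $\B/J_k$. They act as linearly independent operators on $(T_k)_\F$, for every $\F$.
\end{proposition}

\begin{proof}
(a) The associated graded algebra of $U'_vso_l$ for the degree filtration satisfies the quantum Serre relations of $sl_l$, and arcs correspond to positive roots. By the PBW theorem, the part of $\B_\K1_\zeta$ of degree $\leq d$ has dimension at most the number of $\m$ with $|\m|\leq d$. As (a) does not involve $k$, we may take $k>d$. Then all these pairs $(\m,\zeta)$ are admissible. By Lemma \ref{triangular}, the matrix of their test coefficients against the $B_\m1_\zeta$ is invertible over $\A$. So these monomials are a $\K$-basis of the part of degree $\leq d$. An element of $\B$ has test coefficients in $\A$ by Corollary \ref{integral}, and hence coordinates in $\A$.

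(b) Independence follows from Lemma \ref{triangular}. By (a), it remains to find for each non-admissible pair a chain $\Gamma$ such that $B_\m1_\zeta\in J_k$.

If $L_{k+1}\neq\emptyset$, then $\m$ has $k+1$ nested members. Let $\Gamma$ contain them. Then $\Sigma_0$ has an exponent greater than $k$.

Otherwise we are in the even case, and $\zeta_i\neq\zeta_i(P^0)$ for a tight $i$. There are $k$ nested members of $\m$ with step $i$, and we let $\Gamma$ contain them. A chain meets each layer at most once, so $d_{0,i}=k$. Hence $B_\m1_\zeta=xB_i^{(k)}1_{\zeta+\eta}\,y$, where $x,y$ and $\eta$ do not depend on $\zeta$. For $\zeta(P^0)$ in place of $\zeta$, this element acts nontrivially on $T_k$ by Lemma \ref{triangular}. So $\zeta_i(P^0)+\eta_i\equiv k$ by Corollary \ref{integral}. Thus $\zeta_i+\eta_i\not\equiv k$, and $B_\m1_\zeta\in J_k$.
\end{proof}

Together with Lemma \ref{count}, this proves one half of the duality over fields.

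\begin{corollary}\label{half}
For every $\F$, the map $(\B/J_k)_\F\to\End_\U(T_\F)$ is an isomorphism.
\end{corollary}

\section{Duality}

For the other half, we show that under specialization the commutant of $\B$ cannot grow, and the image of $\U$ cannot shrink.

\subsection{The commutant of $\B$}
Let $U_vsl_l$ act on $\La$ as follows: $E_i$ changes $(x_i,x_{i+1})=(0,1)$ to $(1,0)$ and kills the other rows, $F_i$ is its transpose, and $K_i=\kappa_i$. Then $\La$ is a self-dual sum of minuscule and trivial Weyl modules. Its highest weight vectors are the rows $1^a0^{l-a}$, of weight $\omega_a$. By \eqref{Cdef} we have on every $T_j$
\begin{equation}\label{coideal}
C_i=E_i+v^{-1}F_iK_i+sK_i .
\end{equation}
In the even case, $1_\zeta$ projects onto the weights $\sum\nu_i\omega_i$ with $\nu_i\equiv\zeta_i$ for all $i$. So $U_vsl_l$-linear maps are $\B$-linear. This is the realization of $U'_vso_l$ as a coideal subalgebra, used for $N$ even in \cite{Ab}. The next proof is an integral version of the usual bound for spherical vectors, compare \cite{Le}.

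\begin{proposition}\label{upper}
We have $\dim\End_\B(T_\F)\leq\dim\End_\B(T_\K)$ for every $\F$.
\end{proposition}

\begin{proof}
By self-duality, there are $U_vsl_l$-linear evaluation and coevaluation maps ${\rm ev}:T_k\otimes T_k\to T_0$ and ${\rm coev}:T_0\to T_k\otimes T_k$ over $\A$. By Corollary \ref{integral}(b), the maps $\phi\mapsto{\rm ev}(1\otimes\phi)$ and $\psi\mapsto(1\otimes\psi)({\rm coev}\otimes1)$ give an isomorphism
$$\End_\B(T_\F)\cong\Hom_\B((T_{2k})_\F,(T_0)_\F).$$
Choose a Weyl filtration of $T_{2k}$ for $U_vsl_l$, by (Q1). Its quotients are free, so each term $M$ equals $T_{2k}\cap M_\K$. By \eqref{coideal} it is a $\B$-submodule. Hence each quotient $W_\nu$ is a $\B$-module.

If $u\in W_\nu$ is a weight vector, then $B_i^{(n)}u$ is a unit times $F_i^{(n)}u$, plus vectors of higher weight. By descending induction on the weight, the highest weight vector generates $W_\nu$ over $\B$. So $\Hom_\B((W_\nu)_\F,(T_0)_\F)$ has dimension at most 1. In the even case, the idempotents show that it is zero unless all $\nu_i$ are even. Call $\nu$ {\it spherical} if all $\nu_i$ are even, or if we are in the odd case. Then $\dim\End_\B(T_\F)$ is at most the number of quotients $W_\nu$ with $\nu$ spherical.

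Over $\K$ the filtration splits. So it suffices to find a nonzero $\B$-linear map $V_\nu\to(T_0)_\K$ for each spherical $\nu$. In the odd case, let $\psi_a:T_1\to T_0$ apply $e_1^a$, for $N=3$, and then take the coefficient of the zero matrix. It is $\B$-linear by Lemma \ref{commute}, and nonzero on $1^a0^{l-a}$. In the even case, $e_2^a$ for $N=4$ gives in the same way a map $\psi_a:T_2\to T_0$ which is nonzero on $(1^a0^{l-a})^{\otimes2}$. We now remove rows from the bottom with maps $1\otimes\psi_a$, which are $\B$-linear by Corollary \ref{integral}(b). This produces a map $T_j\to T_0$ which is nonzero on a product of highest weight vectors of total weight $\nu$. That product generates a copy of $V_\nu$.
\end{proof}

\subsection{The image of $\U$}
Let $\varpi_j=(1^j,0^{k-j})$ for $0\leq j<k$. The module $V_{\varpi_j}$ has the character of $\bigwedge^j{\mathbb C}^N$. Its weights are the $\mu\in\{0,\pm1\}^k$ with $m\leq j$ nonzero coordinates, where $m\equiv j$ mod 2 in the even case. We call these $m$ {\it allowed}. The multiplicity of $\mu$ is $\binom{k-m}{\lfloor(j-m)/2\rfloor}$.

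\begin{lemma}\label{embed}
For every dominant weight $\la$ of $T$, the module $(W_\la)_\F$ embeds into $T_\F$.
\end{lemma}

\begin{proof}
We can write $\la$ as a sum of $2|\la_k|$ highest weights of $S$ and of $l/2-|\la_k|$ weights $\varpi_j$. By (Q1), it is enough to embed $(W_{\varpi_j})_\F$ into $S_\F^{\otimes2}$. Put $u_k=-q^{-1/2}$ in the odd case and $u_k=1$ in the even case, and let $u_r=v^{r-k}u_k$. By \eqref{er} and \eqref{ek},
\begin{equation}\label{wj}
w_j=\oo^j\,(\x+u_{j+1}\y)\cdots(\x+u_k\y)\in S^{\otimes2}
\end{equation}
is a highest weight vector of weight $\varpi_j$. In the even case it is fixed by $t$. So the $\U^0$-submodule $M$ which it generates in $S_\F^{\otimes2}$ is a quotient of $(W_{\varpi_j})_\F$, and it is $\U$-stable. We show that its weight spaces have full dimension.

A weight with $m$ nonzero coordinates prescribes the letters $\oo,\bb$ of a word and their positions. Deleting them identifies the weight space of $M$ with a subspace $M(m)$ of the span of the words of length $k-m$ in $\x,\y$. This subspace depends only on $m$. Indeed, the operators $e_r$ and $e_r^{(2)}$, $r<k$, and their transposes exchange a deleted letter with a neighbor. The operator $e_k^{(2)}$ and its transpose, or $t$ in the even case, exchange $\oo$ and $\bb$ in the last position.

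Order the words lexicographically, with $\y>\x$. Applying $e_k$ appends $\y+q^{-1/2}\x$ and maps $M(m+1)$ to $M(m)$ in the odd case. In the even case it appends $\y\y+q^{-1}\x\x$ and maps $M(m+2)$ to $M(m)$. Starting from $w_j$, we find for each allowed $m$ a vector in $M(m)$ with leading word $\y^{k-m}$.

By \eqref{er}, inserting $\y\x+q^{-1}\x\y$ at any position maps $M(m+2)$ to $M(m)$. It inserts $\y\x$ into the leading word. Consider the words in which no initial segment has more letters $\x$ than $\y$. Each such word with $i$ letters $\x$ arises from a power of $\y$ by $i$ insertions of $\y\x$. So those of length $k-m$ are leading words in $M(m)$ if $m+2i\leq j$. Their number is $\binom{k-m}i-\binom{k-m}{i-1}$. Summing over $i$ gives $\dim M(m)\geq\binom{k-m}{\lfloor(j-m)/2\rfloor}$.
\end{proof}

\begin{proposition}\label{faithful}
The image $\Sc$ of $\U$ in $\End(T)$ is a free $\A$-module, and $\Sc_\F$ acts faithfully on $T_\F$ for every $\F$.
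\end{proposition}

\begin{proof}
Let $\pi$ be the set of dominant weights of $T$. By Lemma \ref{embed} for $\K$, the image of $\U^0$ is the algebra $\Sc(\pi)$ of (Q2). As $T$ is self-dual, (Q1) shows that $T_\F$ has a filtration by dual Weyl modules. Let $M'\subset M$ be $\Sc(\pi)_\F$-modules such that $M/M'$ is a Weyl module. Then every map $M'\to T_\F$ extends to $M$, by (Q2). By Lemma \ref{embed} and induction, every module with a Weyl filtration embeds into a sum of copies of $T_\F$. This applies to the regular module, so $\Sc(\pi)_\F$ acts faithfully.

In the even case $\Sc=\Sc(\pi)+\Sc(\pi)t$. The first summand preserves the parity of the first column, and the second one changes it. So the sum is direct, on $T$ as well as on $T_\F$.
\end{proof}

\subsection{The duality theorem}

\begin{theorem}\label{main}
Let $N\geq3$ and $l\geq2$, and let $R$ be any commutative $\A$-algebra.

(a) The images of $\U_R$ and $\B_R$ in $\End_R(S_R^{\otimes l})$ are mutual commutants.

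(b) The action induces an isomorphism $(\B/J_k)_R\cong\End_\U(S_R^{\otimes l})$. This algebra is free over $R$, with basis the monomials $B_\m1_\zeta$ for the admissible pairs $(\m,\zeta)$.

(c) The action induces an isomorphism $\Sc_R\cong\End_\B(S_R^{\otimes l})$.
\end{theorem}

\begin{proof}
Over a field, (b) is Corollary \ref{half} and Proposition \ref{basis}. The $\U$-module $T_\K$ is semisimple, so the double commutant theorem gives $\End_\B(T_\K)=\Sc_\K$. By Propositions \ref{upper} and \ref{faithful}, $\Sc_\F$ embeds into $\End_\B(T_\F)$, and
$$\dim\End_\B(T_\F)\leq\dim\Sc_\K=\dim\Sc_\F.$$
This proves (c) over a field. For general $R$ we apply Lemma \ref{basechange}. Here $X$ is one of the free modules $\B/J_k$ and $\Sc$, $Y=\End(T)$, and $Y\to Z$ takes the commutators with a basis of the other one. Part (a) follows from (b) and (c).
\end{proof}

\section{Generators and relations}

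We fix $R$ and write $\Ca_l=\End_\U(S_R^{\otimes l})$. By Theorem \ref{main}, it is generated by the $l-1$ copies of $\Ca_2$ which act on adjacent tensor factors.

\subsection{Reduction to the third tensor power}

\begin{theorem}\label{local}
The following are defining relations for $\Ca_l$. The $i$-th and $j$-th copies of $\Ca_2$ commute for $|i-j|>1$, and any two adjacent copies satisfy the relations which hold in $\Ca_3$.
\end{theorem}

\begin{proof}
The ideal $J_k$ is generated by elements which involve only one index $i$. So it suffices to prove the same statement for $\B$ over $\A$. Let $\tilde\B_l$ be the algebra defined by the corresponding relations. For $\Gamma=\{(a,l):a<l\}$ we have $\tau(a,b)=l-b$. The basis of Proposition \ref{basis}(a) then consists of the elements
$$D_1D_2\cdots D_{l-1}1_\zeta,\qquad D_j=B_j^{(a_{j,j})}\cdots B_1^{(a_{j,1})},\quad a_{j,j}\geq\dots\geq a_{j,1}.$$
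We have to show that they span $\tilde\B_l$. The idempotents can be moved to the right, and we suppress them. By the case $l=3$, a monomial of degree $d$ with indices $i-1,i$ can be rewritten in $\tilde\B_l$ as a combination of
\begin{equation}\label{rewrite}
B_{i-1}^{(a)}B_i^{(b)}B_{i-1}^{(c)},\qquad b\geq c,\quad a+b+c\leq d.
\end{equation}
Let $D=B_{l-1}^{(a_{l-1})}\cdots B_1^{(a_1)}$, with arbitrary exponents. In $DB_i^{(n)}$ with $i>1$, we move the last factor next to $B_{i-1}^{(a_{i-1})}$ and rewrite $B_i^{(a_i)}B_{i-1}^{(a_{i-1})}B_i^{(n)}$ by \eqref{rewrite}. The factor $B_{i-1}^{(a)}$ then commutes to the far left. For $i=1$ we just multiply out the last two factors. Hence the elements $D$ generate $\tilde\B_l$ as a left $\tilde\B_{l-1}$-module.

If $a_i<a_{i-1}$, we rewrite $B_i^{(a_i)}B_{i-1}^{(a_{i-1})}$ in the same way. This replaces $D$ by elements which have smaller degree, or the same degree and a lexicographically larger sequence $(a_{l-1},\dots,a_1)$. So the $D$ with $a_{l-1}\geq\dots\geq a_1$ suffice, and we finish by induction on $l$.
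\end{proof}

\begin{theorem}\label{finite}
Assume that $[n]$ is invertible in $R$ for $1\leq n\leq\lceil N/2\rceil$.

(a) In the even case, $\Ca_l$ is presented by the generators $B_i,1_\zeta$, the defining relations of $\B_\K$, and the relations $\prod_{|a|\leq k,\ a\equiv\zeta_i}(B_i-[a])1_\zeta=0$.

(b) In the odd case, $\Ca_l$ is presented by the generators $X_i=B_i^{(1)}$ and the relations $X_iX_j=X_jX_i$ for $|i-j|>1$, $\prod_{a=0}^k(X_i-(c_a-s))=0$, and
$$\Ra(X_i,X_j)+(q^{1/2}+q^{-1/2})(X_i^2+X_iX_j+X_jX_i)+2X_i=0\qquad\text{for }|i-j|=1.$$
\end{theorem}

\begin{proof}
The last relation is $\Ra(B_i,B_j)=B_j$, written in terms of the $X_i$. The polynomial relations are multiples of generators of $J_k$. As $[k]!$ is invertible, the presented algebra maps onto $\Ca_l$. By Theorem \ref{local}, it is enough to show for $l\leq3$ that it is spanned by as many elements as there are admissible pairs. This is clear for $l=2$. For $l=3$ their number is $\sum_{r=0}^k(r+1)^2$ in the odd case, and $\sum_{r=0}^k(2r+1)^2$ in the even case.

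Let $x,y$ be the two generators in the associated graded algebra, and let $z=xy-vyx$. The Serre relations say that $zx=vxz$ and $yz=vzy$. So the elements $y^bz^cx^a1_\zeta$ span, and by induction
\begin{equation}\label{heis}
x^ny^m=\sum_jv^{*}\qb nj\qb mj[j]!\ y^{m-j}z^jx^{n-j},
\end{equation}
where $v^*$ stands for powers of $v$. Taking $m=1$, we see that $x^nz^c=0$ implies $x^{n-1}z^{c+1}=0$ if $[n]$ is invertible. We have $x^{k+1}=0$, and hence $x^kz=0$ in the odd case. In the even case $x^k1_\zeta=0$ for one of the two values of $\zeta_1$. As $z$ changes $\zeta_1$ and $zx^k=v^kx^kz$, we again get $x^kz=0$. So $z^cx^a=0$ for $a+c>k$, and likewise $y^bz^c=0$ for $b+c>k$. This finishes the odd case.

In the even case, $y^bx^ky^c1_\zeta=0$ for one value of $\zeta_1$. For this value, \eqref{heis} expresses $y^bz^cx^{k-c}1_\zeta$ by monomials with fewer factors $z$. Similarly, $x^cy^kx^a1_\zeta=0$ removes $y^{k-c}z^cx^a1_\zeta$ for one value of $\zeta_2$. For each $c\leq k$ there remain $(2(k-c)+1)^2$ monomials.
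\end{proof}

\subsection{Undivided generators}
Recall that $B_i^{(1)}$ acts as Wenzl's operator $C_i$ in the even case. In the odd case it acts as $C_i-s$, which is defined even when $s$ is not.

\begin{theorem}\label{undivided}
Let $l\geq2$. The elements $B_1^{(1)},\dots,B_{l-1}^{(1)}$ generate $\Ca_l$ if and only if $[n]$ is invertible in $R$ for all $1\leq n\leq k$ and, in the even case, for all odd $n$ with $1\leq n<N$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Nakayama's lemma we may assume $R=\F$. Let the condition hold. Then the $B_i^{(1)}$ and $1_\zeta$ generate $\Ca_l$. In the even case we have $[a]^2-[b]^2=[a+b][a-b]\neq0$ if $|a|,|b|\leq k$ and $a-b$ is odd. So the eigenvalues of $C_i$ for $\zeta_i=0$ differ from those for $\zeta_i=1$, and the $1_\zeta$ are polynomials in the $C_i$.

Now let the condition fail, and let $m$ be the least positive integer with $[m]=0$ in $\F$.

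{\it Case 1: $m\leq k$.} Let $P$, respectively $Q$, have ones in the first $m$ rows of column 1, respectively column 2, and zeros elsewhere. By Step 1 in the proof of Lemma \ref{triangular}, the coefficient of $Q$ in $B_1^{(m)}P$ is a unit. Let $Y$ be the intersection of $T$ with the $U_vsl_l$-module $V_{m\omega_1}$ generated by $P$. Its weight spaces have rank one. Those whose weight differs from that of $Q$ by a simple root are $\A E_1Q$ and, for $l>2$, $\A F_2Q$, since these vectors have unit coefficients. Moreover $F_1E_1Q=E_2F_2Q=[m]Q$. By \eqref{coideal}, each $B_i^{(1)}$ therefore preserves the set of vectors in $Y$ whose coefficient of $Q$ is divisible by $[m]$. This set contains $P$. So over $\F$ the element $B_1^{(m)}$ is not a polynomial in the $B_i^{(1)}$.

{\it Case 2: $m>k$.} Then $N$ is even, and $m$ is odd and less than $N$. Since $J_k\subset J_{k'}$ for $k'\leq k$, Theorem \ref{main} allows us to pass to a quotient. So we may assume $m=2k-1$, with $k\geq2$.

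We use the quantum trace $Tr_q(x)=Tr(q^{2\rho}x)$ on $\U^0$-linear maps. Recall that $x$ is {\it negligible} if $Tr_q(xy)=0$ for all such maps $y$, and that the negligible maps form a tensor ideal \cite[Ch.~XI]{Tu}. We claim that $C^2-[k]^2$ is negligible on $S_\F^{\otimes2}$. We have
$$(\sigma+[n]\kappa)(\x+v^{-n}\y)=[n+1](\x+v^{-n}\y).$$
So the highest weight vectors \eqref{wj}, formed with $u_k=\pm1$, are eigenvectors of $C$ with eigenvalues $\pm[k-j]$. Thus $C^2=[k-j]^2$ on the two copies of $V_{\varpi_j}$ in $S_\K^{\otimes2}$. Their quantum dimension is $\qb mj_q+\qb m{j-1}_q$. The two remaining summands of $S_\K^{\otimes 2}$ have quantum dimension $\qb mk_q$. In $\F$, all these dimensions vanish except for $j=0,1$, and $[k]^2-[k-1]^2=[m]=0$. By Theorem \ref{main} and the proof of Lemma \ref{count}, it suffices to test against maps $y$ defined over $\A$. Their traces on the multiplicity spaces lie in $\A$, as $\A$ is integrally closed. The claim follows.

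Modulo negligible maps we now have $C_i^2=[k]^2$. Multiplying $\Ra(C_i,C_j)=C_j$ by $C_i$ gives $[2][k]^2C_iC_j=(2[k]^2-1)C_jC_i$ for $|i-j|=1$, and $[2][k]\neq0$. So every polynomial $x$ in the $C_i$ is congruent to a combination of products $C_{i_1}\cdots C_{i_r}$ with $i_1<\dots<i_r$. For $r>0$ such a product changes the parity of column $i_1$. Let $\p_\epsilon$ be the projection onto $S_{\epsilon_1}\otimes\dots\otimes S_{\epsilon_l}$, where $\epsilon\in\{\pm\}^l$. Its quantum trace is $\prod_{r=1}^{k-1}(q^r+q^{-r})^l$, which is nonzero as $[2r]\neq0$ for $0<r<k$. It follows that $Tr_q(x\p_\epsilon)$ does not depend on $\epsilon$. This fails for $x=1_\zeta$, so the $C_i$ do not generate $\Ca_l$.
\end{proof}

\begin{remark}
If $q$ is a primitive $2\ell$-th complex root of unity with $\ell\geq N$, the hypotheses of Theorems \ref{finite} and \ref{undivided} hold. So Wenzl's operators generate the full endomorphism algebra of the tilting module $S^{\otimes l}$, and not only its fusion quotient. For $q=1$ in characteristic $p$, the undivided generators suffice exactly if $p>k$ for $N$ odd, and if $p>N$ for $N$ even.
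\end{remark}

\begin{remark}
For $N$ even, the factor $\Z/2$ can be moved to the other side, as is done in \cite{W2} for generic $q$. By the proof of Lemma \ref{count}, the commutant of $\U^0_R$ is generated by $\B_R$ and $\p$. By Theorem \ref{main}(c), the commutant of that algebra is $\Sc(\pi)_R$, the image of $\U^0_R$.
\end{remark}

\begin{remark}
Outside the range of Theorem \ref{finite} we have not given closed formulas for the relations in $\Ca_3$. The coefficients in \eqref{rewrite} lie in $\A$ and depend on $N$ only through its parity. They can be computed by inverting the triangular matrix of Lemma \ref{triangular}.
\end{remark}

\end{document}
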